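\documentclass[12pt]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of a sub-Weyl bound]{A short proof of a sub-Weyl bound for $GL(2)$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $L(1/2+it,F)\ll t^{1/3-1/1200+\varepsilon}$, and slightly more, for a holomorphic Hecke cusp form $F$ of level one. The proof uses amplification, van der Corput's derivative tests and a lower bound for sums of six square roots.
\end{abstract}

\maketitle

\section{Introduction}

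Let $F$ be a holomorphic Hecke cusp form for $SL(2,\mathbb{Z})$. The estimate
$$
L(1/2+it,F)\ll t^{1/3+\varepsilon},
$$
which is the analogue of Weyl's bound for the zeta function, is due to Good \cite{Go}. Other proofs, such as those of Jutila \cite{Ju} and Aggarwal \cite{Ag}, lead to the same exponent. The exponent $1/3-1/1200$ is the main theorem of Munshi's preprint \cite{Mu}, which is based on the $GL(2)$ delta method. Later Holowinsky, Munshi and Qi \cite{HMQ} went beyond the Weyl bound for the pieces of length at most $t^{1-\delta}$ in the approximate functional equation. Holowinsky, Munshi, Sharma and Streipel \cite{HMSS} then obtained the exponent $1/3-1/174$ by refining the trivial delta method. Here we give a short proof of the theorem of \cite{Mu} which is independent of these three papers. (Our exponent is a little better than that of \cite{Mu}, and weaker than that of \cite{HMSS}.)

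\begin{theorem}
\label{mthm}
For a holomorphic Hecke cusp form $F$ on $SL(2,\mathbb{Z})$ and $t>1$ we have
$$
L\left(\tfrac12+it,F\right)\ll_{F,\varepsilon} t^{\frac13-\frac1{1080}+\varepsilon}.
$$
In particular $L(\frac12+it,F)\ll_{F,\varepsilon} t^{\frac13-\frac1{1200}+\varepsilon}$.
\end{theorem}

The proof needs no delta symbol, no Petersson, Voronoi or Poisson formula, no stationary phase expansion and no Kloosterman sums. We apply Cauchy's inequality, with an amplifier, to Hecke's integral for the $L$-value. This gives a sum over integral matrices of determinant $\ell$, which an exact change of variables turns into sums of the shape
$$
\sum_{\ell}\sum_m A(\ell)\,\alpha_m\,\beta_{m+\ell}\,\exp\bigl(2it\arcsinh\sqrt{\ell/m}\,\bigr).
$$
Here $\alpha$ and $\beta$ are twisted divisor functions, and we only use their size. The main point is to view the sum as a bilinear form in $\alpha,\beta$ with a band matrix $B$. In the trace of $(BB^*)^3$ the long variable $m$ carries no arithmetic weight. The sum over $m$ therefore cancels, unless an alternating sum of six numbers $\sqrt{\ell_j}$ vanishes.

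The individual tools are borrowed. Amplification goes back to Duke, Friedlander and Iwaniec \cite{DFI}, and we use it in the geometric form of Iwaniec and Sarnak \cite{IS}. Amplified spectral second moments of twisted $L$-functions were studied by Bykovskii \cite{By}. Translating Hecke's integral and averaging along a horocycle are ideas of Venkatesh \cite{Ve} and Michel and Venkatesh \cite{MV}, and our thinly supported test function is in the spirit of Nelson \cite{Ne}. Bounding singular values by traces is standard, and the third power is the one used by Guth and Maynard \cite{GM}. Sums of square roots are familiar from the moments of the error term in the divisor problem (see \cite{HB}).

\section{The set-up}

Let $k$ be the weight of $F$, and write
$$
F(z)=\sum_{n\geq 1}\lambda(n)n^{(k-1)/2}e^{2\pi inz},\qquad \lambda(1)=1.
$$
The eigenvalues $\lambda(n)$ are real. The letters $p,q$ denote primes. We will use
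\begin{align}
\label{coeff}
|\lambda(p)|\leq 2,\qquad \sum_{n\leq x}|\lambda(n)|\ll x,\qquad \sum_{p\leq x}\lambda(p)^2\log p\sim x.
\end{align}
The first is Deligne's bound \cite{De}, the second follows from the classical estimate $\sum_{n\le x}\lambda(n)^2\ll x$, and the third is Rankin's prime number theorem \cite{Ra}.

Let $\|U\|_{\BV}$ be the supremum of $|U|$ plus the total variation of $U$. This norm is submultiplicative. For a real smooth function $f$ on an interval, van der Corput's tests \cite[Lemmas 4.2, 4.4 and Theorem 5.9]{Ti} and partial integration or summation give
\begin{align}
\label{vdc1}
\int Ue^{if}&\ll \|U\|_{\BV}\,\eta^{-1} &&\text{if $f'$ is monotone and $|f'|\geq\eta$},\\
\label{vdc2}
\int Ue^{if}&\ll \|U\|_{\BV}\,\eta^{-1/2} &&\text{if $|f''|\geq\eta$},\\
\label{vdc3}
\sum_{X<m\leq 2X} U(m)e^{if(m)}&\ll \|U\|_{\BV}\,(X\eta^{1/2}+\eta^{-1/2}) &&\text{if $|f''|\asymp\eta$ on $[X,2X]$}.
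\end{align}

Implied constants may depend on $F$ and $\varepsilon$, and we may assume that $t$ is large. Throughout the paper
\begin{align}
\label{param}
P=t^{1/60},\qquad K=t^{1/3}P^{4/9},\qquad R=t/K^2,\qquad H=K/\log t.
\end{align}
Note that $R=P^{19+1/9}$ and $K/R=P^{4/3}$.

Put $G=SL(2,\mathbb{R})$ and $\Gamma=SL(2,\mathbb{Z})$. An element of $G$ whose second column is positive can be written uniquely as
$$
g(w,\rho,u)=\begin{pmatrix}\sqrt{w/\rho}&\sqrt{w\rho}\\0&\sqrt{\rho/w}\end{pmatrix}
\begin{pmatrix}1&0\\u&1\end{pmatrix},\qquad w,\rho>0,\quad u\in\mathbb{R}.
$$
Thus $w$ and $\rho$ are the ratio and the product of the entries of the second column, and $u$ is the ratio of the entries of the second row. In these coordinates $\dd g=w^{-1}\dd w\,\dd\rho\,\dd u$ is a Haar measure. For $g\in G$ with second row $(c,d)$ let $(F|g)(z)=(cz+d)^{-k}F(gz)$. The average
$$
\varphi(g)=\frac1H\int_0^H (F|g)(x+i)\,e^{-ix}\,\dd x
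$$
is a bounded function on $\Gamma\backslash G$.

Fix a smooth function $V\geq 0$ supported in $[1,2]$ with $\int V(w)\,\dd w/w=1$. Let
$$
I=[t,t+t/K],\qquad J=[0,K^{-2}].
$$
For $W>0$ we define $\psi=\psi_W$ on $G$ by
$$
\psi(g(w,\rho,u))=w^{it}\,V(w/W)\,\mathbf{1}_I(\rho)\,\mathbf{1}_J(u),
$$
and by $\psi=0$ elsewhere. We set
$$
\mathcal{P}(W)=\frac{1}{|I||J|}\int_G\varphi(g)\overline{\psi(g)}\,\dd g.
$$

\begin{Lemma}
\label{lemma:period}
We have
$$
L\left(\tfrac12+it,F\right)\ll t^{1/2+\varepsilon}\sup_{t^{-1/2}\leq W\leq t^{1/2}}|\mathcal{P}(W)|+t^{1/4}.
$$
\end{Lemma}

\begin{proof}
Let $s=k/2-it$. For $\zeta$ in the upper half plane, Hecke's integral reads
$$
\int_0^\infty F(w\zeta)w^{s}\,\frac{\dd w}{w}=L^\star\zeta^{-s},\qquad
L^\star=(2\pi)^{-s}e^{i\pi s/2}\Gamma(s)L\left(\tfrac12-it,F\right).
$$
By Stirling's formula $|L^\star|\asymp t^{(k-1)/2}|L(1/2+it,F)|$. For $g=g(w,\rho,u)$ we have
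\begin{align}
\label{slash}
(F|g)(z)=(1+uz)^{-k}(w/\rho)^{k/2}F(w\zeta),\qquad \zeta=1+\frac{z}{\rho(1+uz)}.
\end{align}
Suppose that $\rho\in I$, $u\in J$ and $z=x+i$ with $0\leq x\leq H$. Then $1+uz\sim 1$, $\zeta\sim1$, $\operatorname{Im}\zeta\sim 1/t$, and
$$
t\log\zeta=z+O\left(\frac HK+\frac{H^2}{K^2}+\frac{H^2}{t}\right)=z+o(1).
$$
So $\zeta^{-s}=(1+o(1))e^{ix-1}$, and uniformly in $\rho$ and $u$ we get
$$
\int_0^\infty\varphi(g(w,\rho,u))\,w^{-it}\,\frac{\dd w}{w}=(e^{-1}+o(1))\,t^{-k/2}L^\star.
$$
We average this over $I\times J$ and insert $1=\int_0^\infty V(w/W)\,\dd W/W$ to obtain
$$
L\left(\tfrac12+it,F\right)\ll t^{1/2}\int_0^\infty|\mathcal{P}(W)|\,\frac{\dd W}{W}.
$$

It now suffices to show that $\mathcal{P}(W)\ll\min(W^{-1/2},W^{1/2})$. By the Fourier expansion of $F$, the integral of $(w/\rho)^{k/2}F(w\zeta)w^{-it}V(w/W)$ against $\dd w/w$ equals
$$
\sum_{n\geq1}\frac{\lambda(n)}{\sqrt n}\int\left(\frac{nw}{\rho}\right)^{k/2}e^{2\pi inw\zeta}\,w^{-it}\,V\left(\frac wW\right)\frac{\dd w}{w}.
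$$
The phase $2\pi nw\operatorname{Re}\zeta-t\log w$ has second derivative $t/w^2$, and the remaining factor has norm $\|\cdot\|_{\BV}\ll W^{-1}e^{-nW/t}$. By \eqref{vdc2} and \eqref{coeff} we get
$$
\mathcal{P}(W)\ll t^{-1/2}\sum_{n\geq 1}\frac{|\lambda(n)|}{\sqrt n}e^{-nW/t}\ll W^{-1/2}.
$$
Next, $F(w\zeta)=(w\zeta)^{-k}F(-1/(w\zeta))$ and $\operatorname{Im}(-1/\zeta)\sim1/t$. So the same argument in the variable $1/w$ gives $\mathcal{P}(W)\ll W^{1/2}$.
\end{proof}

From now on $W$ is fixed, with $t^{-1/2}\leq W\leq t^{1/2}$. Let $M_\ell$ be the set of integral $2\times2$ matrices of determinant $\ell$. The Hecke operators
$$
T_\ell\Phi(g)=\frac1{\sqrt\ell}\sum_{\gamma\in\Gamma\backslash M_\ell}\Phi\bigl(\gamma g/\sqrt\ell\,\bigr)
$$
are self-adjoint on $L^2(\Gamma\backslash G)$. They satisfy $T_pT_q=T_{pq}+\mathbf{1}_{p=q}T_1$, and $T_\ell\varphi=\lambda(\ell)\varphi$. Our amplifier is
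$$
\mathcal{A}=\sum_{P<p\leq2P}\lambda(p)T_p,\qquad\text{and we write}\qquad \mathcal{A}^2=\sum_{\ell\leq 4P^2} A(\ell)T_\ell .
$$
Let $\mathcal{L}$ be the set of products of two distinct primes from $(P,2P]$. Outside $\mathcal{L}$ the coefficients are supported on $\ell=1$ and $\ell=p^2$. By \eqref{coeff} we have
\begin{align}
\label{amp}
A(\ell)\ll1\quad(\ell\in\mathcal{L}),\qquad \sum_{\ell\notin\mathcal{L}}|A(\ell)|\ll P,\qquad \sum_\ell\frac{|A(\ell)|}{\sqrt\ell}\ll P.
\end{align}
The sum to be estimated is
$$
\mathcal{S}=\sum_\ell\frac{A(\ell)}{\sqrt\ell}\sum_{\gamma\in M_\ell}\mathfrak{I}(\gamma),\qquad\text{where}\qquad
\mathfrak{I}(\gamma)=\frac1{|I||J|}\int_G\psi\bigl(\gamma g/\sqrt\ell\,\bigr)\overline{\psi(g)}\,\dd g.
$$

\begin{Lemma}
\label{lemma:cauchy}
We have $t\,|\mathcal{P}(W)|^2\ll t^\varepsilon K^2P^{-2}\mathcal{S}$.
\end{Lemma}

\begin{proof}
First we bound the norm of $\varphi$. The function
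$$
C(z_1,z_2)=\int_{\Gamma\backslash G}(F|g)(z_1)\overline{(F|g)(z_2)}\,\dd g
$$
is holomorphic in $z_1$ and $\bar z_2$, so it is determined by its values for $z_1=z_2$. We have $(\operatorname{Im}z)^k|(F|g)(z)|^2=(\operatorname{Im}gz)^k|F(gz)|^2$, and $\dd g$ is right invariant. Hence $(\operatorname{Im}z)^kC(z,z)$ is a constant $c_F$, and $C(z_1,z_2)=c_F\bigl((z_1-\bar z_2)/2i\bigr)^{-k}$. This gives
$$
\|\varphi\|^2\ll\frac1{H^2}\int_0^H\!\!\int_0^H\frac{\dd x_1\,\dd x_2}{(1+|x_1-x_2|)^{k}}\ll\frac1H.
$$

Now let $\Psi(g)=\sum_{\gamma\in\Gamma}\psi(\gamma g)$, a bounded function of compact support on $\Gamma\backslash G$. Unfolding gives $\langle\varphi,\Psi\rangle=|I||J|\,\mathcal{P}(W)$ and $\|\mathcal{A}\Psi\|^2=\langle\mathcal{A}^2\Psi,\Psi\rangle=|I||J|\,\mathcal{S}$. By Cauchy's inequality
$$
\Bigl(\sum_{P<p\leq2P}\lambda(p)^2\Bigr)^2|\langle\varphi,\Psi\rangle|^2=|\langle\varphi,\mathcal{A}\Psi\rangle|^2\leq\|\varphi\|^2\|\mathcal{A}\Psi\|^2.
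$$
The sum over $p$ is $\gg P/\log P$ by \eqref{coeff}, and $|I||J|=t/K^3$. This proves the claim.
\end{proof}

It remains to show that $\mathcal{S}\ll Pt^\varepsilon$.

\section{The diagonal and the off-diagonal}

Here we treat the terms of $\mathcal{S}$ which can be estimated one at a time. The outcome is Proposition~\ref{prop-1} below.

Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in M_\ell$ with $\ell\leq4P^2$. The second column of $\gamma g(w,\rho,u)/\sqrt\ell$ has entries $aw+b$ and $cw+d$, multiplied by $\sqrt{\rho/(\ell w)}$. When these are positive the matrix equals $g(w',\mu\rho,u')$, where
$$
w'=\frac{aw+b}{cw+d},\qquad \mu=\frac{(aw+b)(cw+d)}{\ell w},\qquad u'=u+\frac{cw}{\rho(cw+d)}.
$$
Put $\Lambda(x)=\max(1-|x|,0)$. Integrating over $u$ we find that
\begin{align}
\label{orbital}
\mathfrak{I}(\gamma)=\frac1{|I|}\int_I\int\left(\frac{w'}{w}\right)^{it}V\left(\frac wW\right)V\left(\frac{w'}W\right)\Lambda\left(\frac{K^2cw}{\rho(cw+d)}\right)\frac{\dd w}{w}\,\dd\rho,
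\end{align}
where the inner integral is over those $w>0$ for which $cw+d>0$ and $\mu\rho\in I$. With
$$
\xi=\sqrt{w/w'},\qquad \nu=\frac{1+\mu}{2\sqrt\mu},
$$
we have three identities:
\begin{align}
\label{id1}
cw+d&=\xi\sqrt{\ell\mu},\\
\label{id2}
a\xi+d/\xi&=2\nu\sqrt\ell,\\
\label{id3}
\left(w\,\frac{\dd\mu}{\dd w}\right)^2&=(\mu-1)^2-\frac{4\mu bc}{\ell}.
\end{align}
Indeed \eqref{id1} and its companion $a+b/w=\sqrt{\ell\mu}/\xi$ are immediate. Substituting them in $a(cw+d)+d(a+b/w)=\ell(1+\mu)$ gives \eqref{id2}. Finally $\ell\mu=acw+ad+bc+bd/w$, so $\ell^2$ times the left side of \eqref{id3} is
$$
(acw-bd/w)^2=(\ell\mu-ad-bc)^2-4abcd=\ell^2(\mu-1)^2-4\ell\mu bc.
$$
On the support of the integrand in \eqref{orbital} we have
\begin{align}
\label{support}
|\mu-1|\leq 1/K,\qquad 1\leq\nu\leq2,\qquad \xi\asymp1 .
\end{align}

\begin{Lemma}
\label{lemma:diagonal}
The sum of $|\mathfrak{I}(\gamma)|$ over all $\gamma\in M_\ell$ with $bc=0$ is $O(t^\varepsilon)$.
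\end{Lemma}

\begin{proof}
As $ad=\ell$, there are $O(t^\varepsilon)$ choices for $a$ and $d$. When $b=c=0$ we use $\mathfrak{I}(\gamma)\ll1$. Otherwise put $n=|b+c|\geq1$. Then $\mu$ equals $1+b/(aw)$ or $1+cw/d$. So $\mu$ is monotone in $w$, and $|\mu-1|\gg n/(\ell\sqrt t)$ for $w\asymp W$. By \eqref{support} we may assume that $n\ll\ell\sqrt t$.

The inner integral in \eqref{orbital} runs over an interval, on which the arguments of $V$ and $\Lambda$ are monotone. So the weight has bounded variation. The derivative of the phase $t\log(w'/w)$ with respect to $\log w$ is the monotone function $t(1/\mu-1)$. Hence \eqref{vdc1} gives $\mathfrak{I}(\gamma)\ll\ell/(n\sqrt t)$, and the sum of this over $n$ is $O(1)$.
\end{proof}

\begin{Lemma}
\label{lemma:trivial}
If $\mathfrak{I}(\gamma)\neq0$ then $a,d\ll R\sqrt\ell$, and if moreover $ad\geq0$ then $a,d\ll\sqrt\ell$. For $\ell\leq X\leq t$ we have
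$$
\sum_{\gamma\in M_\ell,\ |ad|\leq X}|\mathfrak{I}(\gamma)|\ll t^\varepsilon\left(1+\frac{\sqrt{\ell X}}{K}\right).
$$
\end{Lemma}

\begin{proof}
By \eqref{id1} and \eqref{support} we have $cw+d\asymp\sqrt\ell$. The factor $\Lambda$ then forces $cw\ll R\sqrt\ell$, so that $d\ll R\sqrt\ell$. The other claims in the first sentence follow from \eqref{id2}.

Suppose that $bc\neq0$. Since $\ell=o(K^2)$, the identity \eqref{id3} shows that $|w\,\dd\mu/\dd w|\asymp\sqrt{|bc|/\ell}$ on the support. Each value of $\mu$ comes from at most two values of $w$, and $|\mu-1|\leq1/K$. Therefore
$$
\mathfrak{I}(\gamma)\ll K^{-1}\sqrt{\ell/|bc|}.
$$
For a given value of $bc\neq0,-\ell$ with $|bc|\leq 2X$ there are $O(t^\varepsilon)$ matrices, by the divisor bound. These contribute $O(t^\varepsilon\sqrt{\ell X}/K)$ in total. If $bc=-\ell$ then $ad=0$, so only $O(t^\varepsilon\sqrt\ell)$ matrices occur, and each contributes $O(1/K)$. Lemma~\ref{lemma:diagonal} covers the rest.
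\end{proof}

\begin{remark}
\label{remark:weyl}
Without the amplifier, the argument so far bounds $|L(1/2+it,F)|^2$ by $t^\varepsilon(K^2+t/K)$, which is Good's bound when $K=t^{1/3}$. With the amplifier the two terms become $K^2/P$ and $tP/K$. So we need to save more than $P^{1/2}$ in the second term. We will save $P^{2/3}$, and this dictates the choice of $K$ in \eqref{param}.
\end{remark}

For $\sigma=\pm1$ define the off-diagonal sums
$$
\mathcal{O}_\sigma(X)=\sum_{\ell\in\mathcal{L}}\frac{A(\ell)}{\sqrt\ell}\sum_{\substack{\gamma\in M_\ell,\ \sigma a>0\\X<-ad\leq2X}}\mathfrak{I}(\gamma).
$$

\begin{proposition}
\label{prop-1}
We have
$$
\mathcal{S}=\sum_{\sigma=\pm1}\sum_X\mathcal{O}_\sigma(X)+O(Pt^\varepsilon),
$$
where $X$ runs over the numbers $2^jR^2\ll P^2R^2$ with $j\geq0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:trivial} every non-zero term has $ad\ll P^2R^2$, and those with $|ad|>R^2$ have $ad<0$. So the omitted terms are those with $\ell\notin\mathcal{L}$ or $|ad|\leq R^2$. By the same lemma and \eqref{amp}, they contribute
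$$
\ll t^\varepsilon\left(P+P\cdot\frac{PR}{K}+P^2\cdot\frac RK\right)\ll Pt^\varepsilon,
$$
since $K/R=P^{4/3}$.
\end{proof}

\section{Separation of variables in the off-diagonal}

The remaining sections lead to the bound for $\mathcal{O}_\sigma(X)$ in Proposition~\ref{prop-2}. By \eqref{param}, each $X$ in Proposition~\ref{prop-1} satisfies
\begin{align}
\label{range}
P^{38}\leq X\leq P^{42},
\end{align}
and we assume this from now on. Consider the sums
\begin{align}
\label{trilinear}
\mathcal{T}=\sum_{\ell\in\mathcal{L}}\sum_m\alpha_m\beta_{m+\ell}\,U_\ell(m)e^{if_\ell(m)},\qquad f_\ell(x)=2t\arcsinh\bigl(\nu\sqrt{\ell/x}\,\bigr),
\end{align}
where $\nu\in[1,2]$ is a constant, $|\alpha_m|,|\beta_n|\leq1$, and each $U_\ell$ is a function on $\mathbb{R}$ which vanishes outside $(X,2X]$ and has $\|U_\ell\|_{\BV}\leq1$.

\begin{Lemma}
\label{lemma:separation}
We have
$$
\mathcal{O}_\sigma(X)\ll\frac{t^\varepsilon}{K\sqrt X}\,\sup|\mathcal{T}|,
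$$
the supremum being over all sums of the form \eqref{trilinear}.
\end{Lemma}

\begin{proof}
Put $m=-ad$, so that $-bc=m+\ell$. In \eqref{orbital} we take $\mu$ as the variable in place of $w$. For given $\mu$, the only positive root of \eqref{id2} is
$$
\xi=|d/a|^{1/2}e^{\theta},\qquad \theta=\sigma\arcsinh\bigl(\nu\sqrt{\ell/m}\,\bigr).
$$
Then \eqref{id1} becomes $cw+d=-d\mu(e^{2\theta}-1)/(1+\mu)$, and therefore
$$
w=-\frac dc\,\omega,\qquad w'=\frac ac\,\omega e^{-2\theta},\qquad\text{where}\qquad\omega=\frac{1+\mu e^{2\theta}}{1+\mu}>0.
$$
So $\mathfrak{I}(\gamma)=0$ unless $a,c$ have sign $\sigma$ and $b,d$ have sign $-\sigma$. In that case the conditions $w,\,aw+b,\,cw+d>0$ define an interval, and $\mu$ tends to $0$ at one end of it and to $\infty$ at the other. Thus each $\mu>0$ occurs exactly once. Using \eqref{id3} for the Jacobian, we get
\begin{align*}
\mathfrak{I}(\gamma)=\frac1{|I|}\int_I\int_{\mu\rho\in I}
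&\left|\frac ad\right|^{it}e^{-i\sigma f_\ell(m)}\,
V\left(\frac{|d|\omega}{|c|W}\right)V\left(\frac{|a|\omega e^{-2\theta}}{|c|W}\right)\\
&\times\Lambda\left(\frac{K^2\omega}{\rho(\omega-1)}\right)\frac{\dd\mu\,\dd\rho}{\sqrt{(1+\mu)^2+4\mu m/\ell}}.
\end{align*}

By Mellin inversion $V(x)=\int_{\mathbb{R}}\widetilde V(\tau)x^{i\tau}\dd\tau$, with $\widetilde V$ of rapid decay. We insert this twice, with variables $\tau_1,\tau_2$, and take the finite sums over $\ell$ and $\gamma$ inside the integrals. For fixed $\rho,\mu,\tau_1,\tau_2$ the resulting sum is
$$
W^{-i\tau_1-i\tau_2}\sum_{\ell\in\mathcal{L}}\sum_{X<m\leq 2X}\alpha_m\beta_{m+\ell}\,U_\ell(m)e^{-i\sigma f_\ell(m)},
$$
where, with sums over positive integers,
\begin{gather*}
\alpha_m=\sum_{ad=m}a^{it+i\tau_2}d^{-it+i\tau_1},\qquad \beta_n=\sum_{c\mid n}c^{-i\tau_1-i\tau_2},\\
U_\ell(m)=\frac{A(\ell)\,\omega^{i\tau_1+i\tau_2}e^{-2i\tau_2\theta}}{\sqrt{(1+\mu)^2\ell+4\mu m}}\;\Lambda\left(\frac{K^2\omega}{\rho(\omega-1)}\right).
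\end{gather*}
We have $\alpha_m,\beta_{m+\ell}\ll t^\varepsilon$. On $(X,2X]$ the quantities $\theta$, $\log\omega$ and $\omega/(\omega-1)$ are monotone functions of the real variable $m$, and the first two are bounded. Extending $U_\ell$ by zero, we get
$$
\|U_\ell\|_{\BV}\ll(1+|\tau_1|+|\tau_2|)X^{-1/2}.
$$
After scaling, and complex conjugation if $\sigma=1$, the sum is of the form \eqref{trilinear}. Since $\mu$ ranges over an interval of length at most $1/K$, we obtain the stated bound.
\end{proof}

\section{H\"older for the off-diagonal}

Given a sum \eqref{trilinear}, let $B$ be the finite matrix with entries
$$
B(m,m+\ell)=U_\ell(m)e^{if_\ell(m)}\qquad(X<m\leq 2X,\ \ell\in\mathcal{L}),
$$
all other entries being zero. Then $\mathcal{T}=\sum_{m,n}\alpha_mB(m,n)\beta_n$. Put $Q=BB^*$.

\begin{Lemma}
\label{lemma:holder}
We have $\mathcal{T}\ll P^{1/3}X^{5/6}(\tr Q^3)^{1/6}$.
\end{Lemma}

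\begin{proof}
Divide $(X,2X]$ into $O(X/P^2)$ disjoint intervals of length at most $P^2$, and discard those on which $\alpha$ vanishes. The restriction of $\bar\alpha$ to the $j$-th interval is $O(P)$ times a unit vector $v_j$. The vector $B^*v_j$ is supported on $O(P^2)$ integers, on which $\beta$ has Euclidean norm $O(P)$. By the inequalities of Cauchy and H\"older,
$$
\mathcal{T}\ll P^2\sum_j\|B^*v_j\|\ll P^2\left(\frac X{P^2}\right)^{5/6}\Bigl(\sum_j\langle Qv_j,v_j\rangle^3\Bigr)^{1/6}.
$$
As $Q$ is positive semi-definite, convexity of $x^3$ in an eigenbasis gives $\langle Qv_j,v_j\rangle^3\leq\langle Q^3v_j,v_j\rangle$. The $v_j$ are orthonormal, so the last sum is at most $\tr Q^3$.
\end{proof}

\section{The final counting problem}

\begin{Lemma}
\label{lemma:roots}
For $\ell_1,\dots,\ell_6\in\mathcal{L}$ put
$$
\Delta=\sqrt{\ell_1}-\sqrt{\ell_2}+\sqrt{\ell_3}-\sqrt{\ell_4}+\sqrt{\ell_5}-\sqrt{\ell_6}.
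$$
There are $O(P^6)$ tuples with $\Delta=0$. All the others satisfy $(12P)^{-31}\leq|\Delta|\leq12P$.
\end{Lemma}

\begin{proof}
The elements of $\mathcal{L}$ are squarefree and at most $4P^2$. Square roots of distinct squarefree integers are linearly independent over $\mathbb{Q}$ (see \cite{Be}). So $\Delta=0$ only if $(\ell_2,\ell_4,\ell_6)$ is a permutation of $(\ell_1,\ell_3,\ell_5)$. Otherwise $\Delta^2$ is a non-zero algebraic integer. Its conjugates are among the $32$ numbers $(\sqrt{\ell_1}\pm\dots\pm\sqrt{\ell_6})^2$, each of which is at most $(12P)^2$. Taking the norm gives $\Delta^2(12P)^{62}\geq1$.
\end{proof}

\begin{Lemma}
\label{lemma:trace}
We have $\tr Q^3\ll XP^6$.
\end{Lemma}

\begin{proof}
The trace is the sum of
$$
B(m_1,n_1)\overline{B(m_2,n_1)}\,B(m_2,n_2)\overline{B(m_3,n_2)}\,B(m_3,n_3)\overline{B(m_1,n_3)}
$$
over all indices. Let $\ell_j\in\mathcal{L}$ be the column index minus the row index in the $j$-th factor. Then
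$$
\ell_1-\ell_2+\ell_3-\ell_4+\ell_5-\ell_6=0,
$$
so there are $O(P^{10})$ tuples. Once the tuple is fixed, the only free variable is $m=m_1$, because $m_2=m+\ell_1-\ell_2$ and $m_3=m+\ell_6-\ell_5$. Hence the tuple contributes
\begin{align}
\label{m-sum}
\sum_{X<m\leq2X}U(m)e^{if(m)},\qquad f(x)=\sum_{j=1}^6(-1)^{j-1}f_{\ell_j}(x+h_j),
\end{align}
where the shifts $h_j\ll P^2$ depend only on the tuple. Here $U$ is a product of six translates of the $U_\ell$ and their conjugates, so $\|U\|_{\BV}\leq1$.

By Lemma~\ref{lemma:roots}, the tuples with $\Delta=0$ contribute $O(XP^6)$ in total. Suppose that $\Delta\neq0$. For $x\in[X,2X]$ and $h\ll P^2$, the Taylor series of $\arcsinh$ gives
$$
f_\ell''(x+h)=\tfrac32t\nu\sqrt\ell\,x^{-5/2}\bigl(1+O(P^2/X)\bigr),
$$
and so
$$
f''(x)=\tfrac32t\nu x^{-5/2}\bigl(\Delta+O(P^3/X)\bigr).
$$
By \eqref{range} we have $P^3/X\leq P^{-35}$, whereas $|\Delta|\gg P^{-31}$. Thus $|f''|\asymp\eta$ with $\eta=t|\Delta|X^{-5/2}$. Since $t=P^{60}$, Lemma~\ref{lemma:roots} and \eqref{range} give
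$$
\eta\ll P^{60+1-95}=P^{-34},\qquad X^2\eta\gg P^{60-31-21}=P^8.
$$
By \eqref{vdc3} the sum \eqref{m-sum} is $O(XP^{-4})$. So these tuples also contribute $O(XP^6)$.
\end{proof}

\begin{remark}
Lemmas~\ref{lemma:holder} and \ref{lemma:trace} give $\mathcal{T}\ll XP^{4/3}$, against the trivial bound $XP^2$. The same argument with $\tr Q^2$ would save only $P^{1/2}$, which is exactly the threshold in Remark~\ref{remark:weyl}. This is why we take the cube.
\end{remark}

Lemmas~\ref{lemma:separation}, \ref{lemma:holder} and \ref{lemma:trace} together give our estimate for the off-diagonal.

\begin{proposition}
\label{prop-2}
For every $X$ in Proposition~\ref{prop-1} we have
$$
\mathcal{O}_\sigma(X)\ll t^\varepsilon\,\frac{P^{4/3}\sqrt X}{K}.
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{mthm}]
We have $\sqrt X\ll PR$ and $K/R=P^{4/3}$. So Propositions~\ref{prop-1} and \ref{prop-2} give $\mathcal{S}\ll Pt^\varepsilon$, uniformly in $W$. By Lemmas~\ref{lemma:period} and \ref{lemma:cauchy},
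$$
\left|L\left(\tfrac12+it,F\right)\right|^2\ll t^\varepsilon\,\frac{K^2}{P}+t^{1/2}\ll t^{2/3+\varepsilon}P^{-1/9}=t^{2/3-1/540+\varepsilon}.
$$
Taking square roots completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} K. Aggarwal, Weyl bound for $GL(2)$ in $t$-aspect via a simple delta method. \emph{J. Number Theory} \textbf{208} (2020), 72--100.

\bibitem{Be} A. S. Besicovitch, On the linear independence of fractional powers of integers. \emph{J. London Math. Soc.} \textbf{15} (1940), 3--6.

\bibitem{By} V. A. Bykovskii, A trace formula for the scalar product of Hecke series and its applications. \emph{J. Math. Sci.} \textbf{89} (1998), 915--932.

\bibitem{De} P. Deligne, La conjecture de Weil. I. \emph{Publ. Math. IH\'ES} \textbf{43} (1974), 273--307.

\bibitem{DFI} W. Duke, J. Friedlander and H. Iwaniec, Bounds for automorphic $L$-functions. \emph{Invent. Math.} \textbf{112} (1993), 1--8.

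\bibitem{Go} A. Good, The square mean of Dirichlet series associated with cusp forms. \emph{Mathematika} \textbf{29} (1982), 278--295.

\bibitem{GM} L. Guth and J. Maynard, New large value estimates for Dirichlet polynomials. arXiv:2405.20552.

\bibitem{HB} D. R. Heath-Brown, The distribution and moments of the error term in the Dirichlet divisor problem. \emph{Acta Arith.} \textbf{60} (1992), 389--415.

\bibitem{HMQ} R. Holowinsky, R. Munshi and Z. Qi, Beyond the Weyl barrier for $GL(2)$ exponential sums. arXiv:2104.05157.

\bibitem{HMSS} R. Holowinsky, R. Munshi, P. Sharma and J. Streipel, Sub-Weyl bound for $GL(2)$ via trivial delta. arXiv:2503.00656.

\bibitem{IS} H. Iwaniec and P. Sarnak, $L^\infty$ norms of eigenfunctions of arithmetic surfaces. \emph{Ann. of Math.} \textbf{141} (1995), 301--320.

\bibitem{Ju} M. Jutila, \emph{Lectures on a method in the theory of exponential sums}. Tata Institute Lectures on Mathematics and Physics \textbf{80}, Springer, 1987.

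\bibitem{MV} P. Michel and A. Venkatesh, The subconvexity problem for $GL_2$. \emph{Publ. Math. IH\'ES} \textbf{111} (2010), 171--271.

\bibitem{Mu} R. Munshi, Sub-Weyl bounds for $GL(2)$ $L$-functions. arXiv:1806.07352.

\bibitem{Ne} P. D. Nelson, Spectral aspect subconvex bounds for $U_{n+1}\times U_n$. \emph{Invent. Math.} \textbf{232} (2023), 1273--1438.

\bibitem{Ra} R. A. Rankin, An $\Omega$-result for the coefficients of cusp forms. \emph{Math. Ann.} \textbf{203} (1973), 239--250.

\bibitem{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}. Second edition, revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{Ve} A. Venkatesh, Sparse equidistribution problems, period bounds and subconvexity. \emph{Ann. of Math.} \textbf{172} (2010), 989--1094.

\end{thebibliography}

\end{document}
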